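\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bU}{{\bf U}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Renormalised Chern forms and the topology of\\
gauge potentials without zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine the weak homotopy type of the space of gauge potentials for which
a given real number is not an eigenvalue of the Dirac operator. Fix a closed
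Riemannian spin manifold of odd dimension at least three, and an irreducible
representation of a compact connected group which is not self-conjugate;
electromagnetism is included. Then the sign of the Dirac operator is a weak
homotopy equivalence from this space to the Grassmannian $\Z\times BU$.\\
It follows that the renormalised Chern forms of Mickelsson and Paycha freely
generate the cohomology of each component, and that the family index is the
only obstruction to opening a spectral gap by deforming a family of gauge
potentials.\\
Along the way we show that Dirac operators coupled to gauge potentials
approximate, in the norm resolvent sense, Dirac operators coupled to arbitrary
hermitian matrix potentials.

\section*{Introduction}
To quantise chiral fermions in a gauge potential $A$, one chooses a level
$\lambda$ and fills the eigenstates of the Dirac operator $D_A$ below it. The
result depends continuously on $A$ in the open set
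$$U_\lambda=\{A\in\cA:\ \lambda\notin{\rm spec}\,D_A\}$$
of the affine space $\cA$ of gauge potentials, and is encoded in a map to an
infinite dimensional Grassmannian,
$$F:U_\lambda\to \Gr\simeq\Z\times BU,\qquad
A\mapsto F_A=\frac{D_A-\lambda}{|D_A-\lambda|}.$$
The vacuum line bundles and the gerbe which describe hamiltonian anomalies are
built on the sets $U_\lambda$ \cite{CMM}, and so are the eta forms which
transgress the family index \cite{MP}, following \cite{L}. Mickelsson and
Paycha \cite{MP} carried the Chern forms $\tr(F(dF)^{2j})$ of finite
dimensional Grassmannians over to $U_\lambda$. They used a weighted trace and a
Wodzicki residue counterterm, and obtained closed forms $\omega^{ren}_{2j}$.
Their construction leaves open whether these forms are cohomologically non
trivial, and whether they account for all the topology of $U_\lambda$. It also
leaves open whether a family of potentials with vanishing index can be deformed
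into $U_\lambda$.

Over the circle the answers are classical. For the group $U(r)$ one has
$U_\lambda\simeq\Omega U(r)$, and $F$ is the Bott map
$\Omega U(r)\to\Z\times BU$ \cite{PS}, which becomes an equivalence only in the
limit $r\to\infty$. We show that in higher odd dimensions no limit is needed.
For every metric, every $\lambda$ and every irreducible representation which is
not self-conjugate (see Theorem \ref{thm:main}),
$$F:U_\lambda\longrightarrow\Gr\quad\hbox{is a weak homotopy equivalence.}$$
In particular, two potentials with no net spectral flow between them can be
joined with no level crossing at all. On each component $U'$ of $U_\lambda$ we
get (see Theorem \ref{thm:forms})
$$H^*(U';\C)=\C\,[\omega^{ren}_2,\omega^{ren}_4,\omega^{ren}_6,\dots].$$
We also obtain a converse to the family index obstruction (see Theorem
\ref{thm:families}). A family of gauge potentials over a compact manifold $B$
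can be deformed so as to avoid the eigenvalue $\lambda$ if and only if its index
in $K^1(B)$ vanishes. Under the same condition, Melrose and Piazza \cite{MeP}
remove the kernel by adding smoothing operators, which are not local. Here only
the gauge potential is changed.

Earlier information on $U_\lambda$ is of two kinds. Index theory along gauge
orbits \cite{AJ,AS2,CMM} detects as much as the topology of the gauge group
allows, and for $U(1)$ these orbits have contractible components. The other
source is the study of zero modes in dimension three which began with Loss and
Yau \cite{LY}. On $\R^3$ and $S^3$ zero modes of any multiplicity exist
\cite{AMN,ES}, although generic fields have none \cite{BE}. Elton \cite{El}
proved that the potentials with exactly one or two zero modes form submanifolds
of codimension one and four. To our knowledge no homotopy group of $U_\lambda$
was known in dimension at least three, nor whether the spectral flow classifies
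its components. When the metric varies instead of the potential, non trivial
homotopy groups have been detected by the index \cite{BERW,Lo}, and
connectedness has been proved in dimensions two and four \cite{AD}. The main
tool in higher dimensions is then surgery \cite{ADH,BERW}, which is not
available at a fixed metric.

The proof has two parts. We first show that rapidly oscillating gauge
potentials imitate every hermitian matrix potential (see Theorem
\ref{thm:osc}). This uses correctors as in homogenisation theory \cite{BLP},
iterated in the way brackets are iterated in control theory \cite{SL}. One
cannot go on to imitate arbitrary non local perturbations in the same sense,
since the gaps in the spectrum of $D_A$ are bounded uniformly in $A$ \cite{VW}.
In the second part we therefore work at the single energy $\lambda$, where the
kernel and the index are recorded by a finite unitary scattering matrix. We
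show that this matrix can be steered along any homotopy (see Theorem
\ref{thm:steer}). The steering is done by small potentials which carry an almost
trapped state with a prescribed far field. The use of zero energy resonances to
produce point interactions is classical \cite{AGHH}, and almost trapped states
appear in approximate cloaking \cite{GKLU}. We also borrow the idea of
transversality for degenerate eigenvalues \cite{CdV} and the invertible double
\cite{BW}.

Even dimensional manifolds and self-conjugate representations carry extra
symmetries and are not treated here.

\section{The geometric setup}
Let $M$ be a closed connected Riemannian spin manifold of odd dimension
$n\geq3$, with spinor bundle $\Sigma$. Let $G$ be a compact connected Lie group
and $P\to M$ a principal $G$-bundle. Let $\rho:G\to U(r)$ be an irreducible
representation which is not isomorphic to its complex conjugate.

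\begin{ex}
The defining representations of $U(r)$, $r\geq 1$, and of $SU(r)$, $r\geq3$,
are of this type.
\end{ex}

We put $E=\Sigma\otimes(P\times_\rho\C^r)$ and write $L^2$, $H^1$ for its spaces
of sections. Clifford multiplication is written as juxtaposition. It is
skew-hermitian and $\xi\xi=-|\xi|^2$. Inner products are antilinear in the first
variable, and $yy^*$ is the operator $z\mapsto y\langle y,z\rangle$.

The space $\cA$ of connections on $P$ carries the $C^\infty$ topology. Fix
$\lambda\in\R$ and $A_*\in\cA$, and set $D=D_{A_*}-\lambda$. Then
$$D_A-\lambda=D+c(A-A_*),\qquad c(a)=\sum_j e_j\otimes\rho(a(e_j)),$$
where $(e_j)$ is an orthonormal frame. A {\it matrix potential} is any smooth
hermitian endomorphism $V$ of $E$. By a {\it family} we mean a continuous map on
a compact metric space $K$, with parameter $b\in K$. We shall use unique
continuation \cite{Ar}: a solution of $(D+V)\psi=0$ on a connected open set is
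zero if it vanishes to infinite order at one point.

Let $F_0$ be the sign of $D$, taken to be $1$ on the kernel. We denote by $\Gr$
the space of self-adjoint involutions of $L^2$ which differ from $F_0$ by a
compact operator, with the norm topology. It has the homotopy type of
$\Z\times BU$ and contains the operators $F_A$.

\section{Scattering matrices and the family index}\label{sec:scat}
Let $\bU$ be the group of unitary operators on $L^2$ which differ from $1$ by a
compact operator. For this and other unitary groups, a superscript $\times$
denotes the contractible subset on which $-1$ is not in the spectrum. The Cayley
transform $(D+V-i)(D+V+i)^{-1}$ lies in $\bU$, and it lies in $\bU^\times$
exactly when $D+V$ is invertible. Hence a family over the disc $\mathbb D^{l+1}$
which is invertible on the sphere $\mathbb S^l$ has an {\it index} in
$\pi_{l+1}(\bU,\bU^\times)=\pi_{l+1}(\bU)$. Since $\cA$ is contractible, we get
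maps
\begin{equation}\label{eq:ind}
{\rm ind}:\pi_l(U_\lambda)\to\pi_{l+1}(\bU),\qquad l\geq0.
\end{equation}
For $l=0$ this is the spectral flow from the base point.

Let ${\cal T}$ be the convex set of self-adjoint contractions $T$ with $T-F_0$
compact. Bott periodicity, in the form given in \cite{AS1}, says that
$T\mapsto-e^{i\pi T}$ induces bijections
$\pi_l(\Gr)=\pi_{l+1}({\cal T},\Gr)\to\pi_{l+1}(\bU)$. For
$T=\frac2\pi\arctan(D_A-\lambda)$ this exponential is the Cayley transform. If
$A\in U_\lambda$, the segment from $T$ to $F_A$ consists of invertible
operators. Therefore {\it $F$ is a weak homotopy equivalence if $U_\lambda$ is
not empty and the maps (\ref{eq:ind}) are bijective for all base points.}

\begin{lem}\label{lem:S}
Let $J\geq0$ be a bounded operator which is injective on $\ker(D+V)$. Then
$R=(D+V+iJ^2)^{-1}$ exists, the operator $S=1-2iJRJ$ lies in $\bU$, and
$\ker(S+1)\cong\ker(D+V)$. The hypothesis is open, and $S$ is continuous, with
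respect to the norms of $J$ and of $(D+V-i)^{-1}$.
\end{lem}
\pf If $(D+V+iJ^2)\psi=0$, then pairing with $\psi$ gives $J\psi=0$, and hence
$\psi=0$. The operator has index zero, so it is invertible. The identity
\begin{equation}\label{eq:RR}
R-R^*=-2iRJ^2R^*
\end{equation}
gives $SS^*=1$. The map $\psi\mapsto iJ\psi$ sends $\ker(D+V)$ to $\ker(S+1)$,
with inverse $RJ$. The last assertion follows from
$D+V+iJ^2=\big(1+i(1+J^2)(D+V-i)^{-1}\big)(D+V-i)$.\eop

\begin{defn}
A {\rm window} for $V$ is a finite dimensional subspace $Z\subset L^2$ whose
orthogonal projection $\Pi$ is injective on $\ker(D+V)$. The {\rm scattering
matrix} $S(V)\in U(Z)$ is the restriction to $Z$ of the operator $S$ obtained
with $J=\Pi$.
\end{defn}

Thus $D+V$ is invertible if and only if $S(V)\in U(Z)^\times$. The operators
$J=\Pi+t(1-\Pi)$, $0\leq t\leq1$, deform $S(V)\oplus1$ into the Cayley
transform. So {\it the index of a family is the class of its scattering matrix.}

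For bounded hermitian operators $w,g$ such that $1+wg$ is invertible, we
introduce the hermitian operator
$$T(w,g)=(1+wg)^{-1}w.$$
For hermitian $k$ we put $\kappa(k)=(1+ik)(1-ik)^{-1}$. The next lemma is a
version of the $K$-matrix formula of scattering theory.

\begin{lem}\label{lem:K}
Let $Z$ be a window for $V$, and set
$$R=(D+V+i\Pi)^{-1},\qquad \Phi=R|_Z,\qquad H=\tfrac12(R+R^*).$$
Let $W$ be a matrix potential such that $1+WH$ is invertible. Then $Z$ is a
window for $V+W$, and
$$S(V+W)=S(V)\,\kappa(k),\qquad k=\Phi^*\,T(W,H)\,\Phi.$$
\end{lem}
\pf By (\ref{eq:RR}) we have $R=H-i\Phi\Phi^*$ and $\Pi R=S(V)\Phi^*$. Suppose
that $(D+V+W+i\Pi)\psi=z\in Z$. Put $\sigma=W\psi$ and $z'=z+i\Phi^*\sigma$. Then
$$\psi=\Phi z-R\sigma=\Phi z'-H\sigma .$$
Hence $\sigma=T(W,H)\Phi z'$ and $z'=(1-ik)^{-1}z$. If $z=0$ this gives
$\psi=0$, so $Z$ is a window. Finally
$$z-2i\Pi\psi=S(V)(z+2i\Phi^*\sigma)=S(V)(1+ik)z'.$$\eop

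For a small closed geodesic ball $C\subset M$, let ${\cal H}(C)$ be the space of
square integrable solutions of $D\phi=0$ in the interior of $C$, extended by
zero. This space is infinite dimensional.

\begin{lem}\label{lem:window}
Let $V_b$ be a family of matrix potentials vanishing on $C$.
\begin{enumerate}
\item There are subspaces $Z\subset{\cal H}(C)$ of arbitrarily large dimension
which are windows for all the $V_b$.
\item For any such $Z$ and any $0\neq z\in Z$, the section $\Phi_bz$ does not
vanish to infinite order at any point outside $C$.
\end{enumerate}
\end{lem}
\pf By unique continuation, restriction to $C$ embeds $\ker(D+V_b)$ in
${\cal H}(C)$. Any $Z$ containing the image is a window for $V_b$, and so for
nearby parameters. The first part follows by compactness.

The section $\psi=\Phi_bz$ satisfies $(D+V_b)\psi=z'$, where
$z'=z-i\Pi\psi\in Z$. If $\psi$ vanishes to infinite order at a point of the
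connected set $M\setminus C$, it vanishes on that set. Then $\psi\in H^1_0(C)$
and $\|z'\|^2=\langle D\psi,z'\rangle=0$. Unique continuation now gives
$\psi=0$, so $z=0$.\eop

\section{From gauge potentials to matrix potentials}
For hermitian endomorphisms $u,v$ of $E$ and a covector $\xi$, the endomorphism
$$[u,v]_\xi=u\,\xi\,v-v\,\xi\,u$$
is again hermitian. It appears as the effective potential of a helical field.

\begin{lem}\label{lem:osc}
Let $V,u,v$ be families of matrix potentials. Assume that $u$ and $v$ are
supported in a fixed compact set on which the real function $\varphi$ has no
critical point. Put
$$W_\tau=\sqrt\tau\,(u\cos\tau\varphi+v\sin\tau\varphi),\qquad
W=-\frac{[u,v]_{d\varphi}}{2|d\varphi|^2}.$$
Then, uniformly in the parameter as $\tau\to\infty$,
$$\big\|(D+V+W_\tau-i)^{-1}-(D+V+W-i)^{-1}\big\|=O(\tau^{-1/2}).$$
\end{lem}
\pf Let $\zeta=d\varphi/|d\varphi|^2$ and
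$$X_\tau=\tau^{-1/2}\zeta\,(u\sin\tau\varphi-v\cos\tau\varphi).$$
As operators from $H^1$ to $L^2$ we have $DX_\tau=-W_\tau+O(\tau^{-1/2})$,
because every derivative which does not fall on the phase has a coefficient of
size $\tau^{-1/2}$. Moreover
$$W_\tau X_\tau=W+u'\cos2\tau\varphi+v'\sin2\tau\varphi,$$
with smooth endomorphisms $u',v'$ independent of $\tau$. The second corrector
$$X'_\tau=(2\tau)^{-1}\zeta\,(u'\sin2\tau\varphi-v'\cos2\tau\varphi)$$
cancels the last two terms in the same way, and
$W_\tau X'_\tau=O(\tau^{-1/2})$. Hence
$$(D+V+W_\tau-i)(1+X_\tau+X'_\tau)=D+V+W-i+O(\tau^{-1/2})$$
as operators from $H^1$ to $L^2$. The right hand side is uniformly invertible
for large $\tau$, and $X_\tau+X'_\tau=O(\tau^{-1/2})$ on $L^2$. The estimate
follows.\eop

Let $\cW_0$ be the real subbundle of ${\rm End}(E)$ which is the image of $c$.
Let $\cW_{j+1}$ be spanned by $\cW_j$ and the brackets $[u,v]_\xi$ with
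$u,v\in\cW_j$. These are smooth subbundles, since they are associated with
${\rm Spin}(n)\times G$-invariant subspaces.

\begin{lem}\label{lem:generate}
For large $j$, the bundle $\cW_j$ contains all hermitian endomorphisms.
\end{lem}
\pf We work in one fibre and write $\cW$ for the union of the $\cW_j$. Let
$\mathfrak k$ be the space of skew-hermitian $r\times r$ matrices $X$ such that
$e_1X\in\cW$ for every unit vector $e_1$. Let $\mathfrak p$ be the space of
hermitian matrices $Y$ such that $\omega Y\in\cW$ for every product
$\omega=e_1e_2e_3$ of three orthonormal vectors. For $X,X'\in\mathfrak k$ and
$Y\in\mathfrak p$ we have
\begin{align*}
[e_1X,e_1X']_{e_1}&=-e_1(XX'-X'X), & [e_1X,e_3X']_{e_2}&=\omega(XX'+X'X),\\
[\omega Y,e_1X]_{e_1}&=\omega(XY-YX), & [\omega Y,e_1X]_{e_2}&=e_3(XY+YX).
\end{align*}
So $\mathfrak k\oplus\mathfrak p$ is stable under multiplication by
$\mathfrak k$, and contains the real algebra generated by $\rho(\mathfrak g)$.
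This algebra is closed under adjoints and annihilates no non zero vector, so it
equals its bicommutant in ${\rm End}_\R(\C^r)$. Its commutant is $\C$, because
$\rho$ is irreducible and not self-conjugate. Hence the algebra is $M_r(\C)$ and
$\mathfrak k=\mathfrak u(r)$.

Now let $I$ be a set of indices of odd cardinality, with $e_IX\in\cW$ for some
matrix $X$. For distinct $j,l\notin I$,
$$[e_IX,\,ie_j]_{e_l}=2i\,e_Ie_le_jX .$$
By induction, $\cW$ contains every hermitian element $e_IX$ with $|I|$ odd.
Since $n$ is odd, these $e_I$ form a basis of ${\rm End}(\Sigma)$.\eop

\begin{thm}\label{thm:osc}
Let $V_b$, $b\in K$, be a family of matrix potentials. Suppose that
$V_b=c(A_b-A_*)$ on a closed subset $L\subset K$, for a family of connections
$A_b$, $b\in L$. Then for every $\delta>0$ this family of connections has an
extension to $K$ such that
$$\big\|(D_{A_b}-\lambda-i)^{-1}-(D+V_b-i)^{-1}\big\|<\delta
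\qquad\forall\, b\in K.$$
\end{thm}
\pf Let $\Gamma_j$ be the space of families of sections of $\cW_j$ which vanish
for $b$ near $L$. We claim that for any family $V$ of matrix potentials and any
$W\in\Gamma_j$, the resolvent of $D+V+W$ is a uniform limit of resolvents of
operators $D+V+c(a)$, where $a_b=0$ for $b\in L$.

This is clear for $j=0$. By a partition of unity, any $W\in\Gamma_{j+1}$ is the
sum of an element of $\Gamma_j$ and of finitely many terms
$-[u,v]_{d\varphi}/2|d\varphi|^2$. Here $u,v\in\Gamma_j$ are supported in a
chart and $\varphi$ is one of the coordinates. Indeed the bracket is linear in
each of its three arguments, so the coefficient functions can be absorbed in $u$
and a cut-off function in $v$. Lemma \ref{lem:osc} replaces these terms, one at
a time, by elements $W_\tau\in\Gamma_j$, with an arbitrarily small change of the
resolvent. The claim follows by induction.

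Now take any continuous extension $A'_b$ of $A_b$ to $K$. The family
$V_b-c(A'_b-A_*)$ vanishes on $L$, so it is a uniform limit of families which
vanish near $L$. By Lemma \ref{lem:generate} the claim applies to them.\eop

\section{Resonators}
In this section we work on $\R^n$, with the flat operator
$D_0=\sum e_j\partial_j$ acting on functions with values in a fibre of $E$.
Solutions of $D_0Y=0$ are called {\it monogenic}. A {\it potential} is a smooth,
compactly supported, hermitian matrix function $q$. We write $\B$ for the open
unit ball.

Let $g_0$ be convolution with the fundamental solution
$-x/({\rm vol}(S^{n-1})|x|^n)$ of $D_0$. Restricted to a ball, it is a compact
hermitian operator on $L^2$. A solution of $(D_0+q)\psi=0$ which tends to zero
at infinity is called a {\it zero mode}. It has the form $\psi=-g_0\sigma$ with
$\sigma=q\psi$, so it is $O(|x|^{1-n})$, and zero modes correspond to elements
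of $\ker(1+qg_0)$.

\begin{defn}
A potential is {\rm resonant} if it has a non trivial zero mode. A potential
$q_0$ is a {\rm resonator of order $m$} if its zero modes form a line $\C\psi_0$,
and if $\langle Y,q_0\psi_0\rangle=0$ for all monogenic polynomials $Y$ of degree
at most $m$.
\end{defn}
Both notions are invariant under the rescaling
$q\mapsto \ell^{-1}q(\cdot/\ell)$.

\subsection{Existence}
\begin{lem}\label{lem:exist}
For every $m$ there is a resonator of order $m$ supported in $\B$.
\end{lem}
\pf Let ${\cal M}_j$ be the space of homogeneous monogenic polynomials of degree
$j$. For $Y\in{\cal M}_j$ one has $D_0(xY)=-(n+2j)Y$. Let $v$ be a real radial
function and put $\beta=n+2j-1$. For radial functions $f$ and $u$, the section
$$\psi=f\,Y+u\,|x|^{-n-2j}\,xY$$
solves $(D_0+v)\psi=0$ if and only if
$$f'=-v\,|x|^{-\beta}u,\qquad u'=v\,|x|^{\beta}f .$$
Take $j=m+1$ and $v=tv_0$, where $v_0\geq0$ is a non zero bump function
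supported in $\frac12<|x|<1$. Start with $(f,u)=(1,0)$ near the origin. The polar
angle of $(f,u)$ at $|x|=1$ is continuous in $t$, vanishes at $t=0$ and tends to
infinity with $t$. We fix $t$ so that it equals $\pi/2$. Then $f=0$ for
$|x|\geq1$, and $\psi$ is a zero mode.

The spaces ${\cal M}_j\oplus x{\cal M}_j$ decompose $L^2(S^{n-1})$ \cite{DSS}.
Hence the zero modes of $v$ are sums of solutions of the above form, for
finitely many degrees $j$. Let $l\geq m+1$ be the largest degree which occurs.
On $|x|<\frac12$, every zero mode is a polynomial of degree at most $l$.

Put $z_1=x_1+ix_2$ and $z_2=x_1+ix_3$. Clifford multiplication by $dz_\alpha$ is
nilpotent, so there are vectors $s_\alpha\neq0$ with $dz_\alpha\,s_\alpha=0$.
They are linearly independent, since $e_2-e_3$ is invertible. The polynomial
$$Y=z_1^l\,s_1+z_2^l\,s_2$$
belongs to ${\cal M}_l$. Let $\psi_0$ be the corresponding zero mode. As $z_1$
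and $z_2$ are coprime, a polynomial of degree at most $l$ which is pointwise
proportional to $Y$ on an open set is a constant multiple of $Y$.

Let $\chi\geq0$ be a non zero bump function supported in $|x|<\frac12$, and set
$$w=\chi\,(|Y|^2-YY^*)\geq0 .$$
Then $w\psi_0=0$, so $\psi_0$ is a zero mode of $v+\e w$ for every $\e$. We claim
that it spans the zero modes for small $\e>0$. Otherwise, along a sequence
$\e\to0$, there are zero modes $\phi_\e$ which have norm one and are orthogonal
to $\psi_0$ in $L^2(\B)$. A subsequence converges to a zero mode $\phi$ of $v$
with the same two properties. Green's formula gives
$\langle\phi,w\phi_\e\rangle=0$, so $\langle\phi,w\phi\rangle=0$. Thus $\phi$ is
pointwise proportional to $Y$ on an open set, and $\phi\in\C\psi_0$. This is a
contradiction.

Let $q_0=v+\e w$ for such an $\e$. We have $\psi_0=O(|x|^{-n-m})$. For a monogenic
polynomial $Y'$ of degree at most $m$, integration by parts therefore gives
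$\langle Y',q_0\psi_0\rangle=-\langle Y',D_0\psi_0\rangle=0$.\eop

\subsection{Tuning}
Let $q_0$ be a resonator of order $m$ supported in $\B$, with zero mode $\psi_0$.
Choose $h\in C_c^\infty(\B)$ with $\langle h,\psi_0\rangle=1$. The operator
$1+(q_0+hh^*)g_0$ is invertible. Indeed, pairing a decaying solution $\phi$ of
$(D_0+q_0+hh^*)\phi=0$ with $\psi_0$ gives $\langle h,\phi\rangle=0$, and then
$\phi=0$.

Let $q$ be a potential in $\B$ which is uniformly close to $q_0$, and let $g$ be a
compact hermitian operator on $L^2(\B)$ close to $g_0$. We can then define
$$T_1=T(q+hh^*,g),\qquad s=\big(1+(q+hh^*)g\big)^{-1}h,\qquad
\mu=1-\langle h,gs\rangle\in\R .$$
These depend smoothly on $(q,g)$. One has $(1+qg)s=\mu h$, and any element of
$\ker(1+qg)$ is a multiple of $s$. So this kernel is $\C s$ if $\mu=0$. If
$\mu\neq0$, then $1+qg$ is invertible, and the formula for a rank one
perturbation gives
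\begin{equation}\label{eq:pole}
T(q,g)=T_1-\mu^{-1}ss^* .
\end{equation}
At $(q_0,g_0)$ we have $s=-q_0\psi_0$, $g_0s=\psi_0$ and $\mu=0$.

\begin{lem}\label{lem:tune}
Let $Y=(Y_1,\dots,Y_N)$ be linearly independent monogenic polynomials of degree
at most $m$. There is a finite dimensional space ${\cal Q}$ of potentials in $\B$
and a continuous map
$$(\mu,\nu,g,p)\mapsto q(\mu,\nu;g,p)\in q_0+{\cal Q}$$
with the following properties. It is defined for $\mu\in\R$, $\nu\in\C^N$, $g$ as
above and $p\in L^2(\B)^N$, in a neighbourhood of $(0,0,g_0,Y)$, and takes the
value $q_0$ at that point. For the pair $(q(\mu,\nu;g,p),g)$, the number $\mu$
defined above takes the prescribed value, and
$\langle p_\alpha,s\rangle=\nu_\alpha$ for all $\alpha$.
\end{lem}
\pf By the implicit function theorem it suffices to show that, for $g=g_0$, the
map $q\mapsto(\mu,(\langle Y_\alpha,s\rangle)_\alpha)$ has surjective
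differential at $q_0$. It vanishes at $q_0$ by the definition of a resonator.
Differentiating the definitions gives
$$\dot\mu=\langle\psi_0,\dot q\,\psi_0\rangle,\qquad
\langle Y_\alpha,\dot s\rangle=-\langle\phi_\alpha,\dot q\,\psi_0\rangle,\qquad
\phi_\alpha=\big(1+g_0(q_0+hh^*)\big)^{-1}Y_\alpha .$$
We have $\langle h,\phi_\alpha\rangle=\langle s,Y_\alpha\rangle=0$. Hence
$\phi_\alpha$ extends to a solution of $(D_0+q_0)\phi_\alpha=0$ on $\R^n$ such
that $\phi_\alpha-Y_\alpha$ tends to zero at infinity.

Suppose that the differential is not surjective. Then there are $t\in\R$ and
$c_\alpha\in\C$, not all zero, such that $\phi=t\psi_0+\sum c_\alpha\phi_\alpha$
satisfies ${\rm Re}\,\langle\phi,\dot q\,\psi_0\rangle=0$ for all $\dot q$. On a
ball where $\psi_0\neq0$, this forces $\phi=if\psi_0$ with $f$ real. Since $\phi$
and $\psi_0$ solve the same equation, $df\,\psi_0=0$, and so $f$ is constant. By
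unique continuation, $\phi=if\psi_0$ on all of $\R^n$. Thus $\phi$ decays, which
implies $c_\alpha=0$. Then $t=if$, so $t=0$, a contradiction.\eop

\subsection{Accessibility}
We shall need to remove a resonator without passing through a resonance. Near
$q_0$, the resonant potentials form the smooth hypersurface $\mu(q,g_0)=0$. It
has two sides, and by (\ref{eq:pole}) they are distinguished by the sign of the
unbounded part of $T(q,g_0)$.

\begin{defn}
Let $\varsigma=\pm1$. The resonator $q_0$ is {\rm accessible with sign
$\varsigma$} if the potentials near $q_0$ with $\varsigma\mu(q,g_0)<0$ can be
joined to $0$ by paths of non resonant potentials supported in $\B$.
\end{defn}

For a hyperplane $x_n=a$, let $x\mapsto x'$ be the reflection in it, and put
$(\iota\psi)(x)=e_n\psi(x')$. The unitary operator $\iota$ anticommutes with
$D_0$. We call $\bar q=-\iota q\iota^{-1}$ the {\it mirror image} of $q$.

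\begin{lem}\label{lem:mirror}
If $q=\bar q$, then $q$ is not resonant.
\end{lem}
\pf If $\psi$ is a zero mode, so is $\iota\psi$. Green's formula on the half
space $x_n<a$ gives
$$0=\int_{x_n=a}\langle e_n\psi,\iota\psi\rangle=\int_{x_n=a}|\psi|^2 .$$
So the restriction of $\psi$ to either half space, extended by zero, is again a
solution. It vanishes by unique continuation.\eop

\begin{prop}\label{prop:access}
For every $m$ and each sign $\varsigma$, there is a resonator of order $m$ in
$\B$ which is accessible with sign $\varsigma$.
\end{prop}
\pf Let $q_0$ be given by Lemma \ref{lem:exist}. Apply Lemma \ref{lem:tune} to a
basis $Y$ of the monogenic polynomials of degree at most $m$. Fix a small
$\mu_1>0$. The potential $q_1=q(\mu_1,0;g_0,Y)$ is not resonant.

For $a>1$ and $0<\e\leq1$, let $q^\e$ be the mirror image of $q_1$ in the
hyperplane $x_n=a$, rescaled by the factor $\e$ about the point $2ae_n$. It is
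not resonant. By scaling, $T^\e=T(q^\e,g_0)$ satisfies
$$|\langle u,T^\e u'\rangle|\leq C\e^{n-1}\sup|u|\,\sup|u'|,$$
where the suprema are taken over the unit ball centred at $2ae_n$.

The Green operator of $D_0+q^\e$ is $g=g_0-g_0T^\e g_0$. For $q$ supported in
$\B$, the zero modes of $q+q^\e$ are therefore the sections $\psi=-g\sigma$ with
$\sigma\in\ker(1+qg)$. For these, $(q+q^\e)\psi=(1-T^\e g_0)\sigma$, so that
$$\langle Y_\alpha,(q+q^\e)\psi\rangle=\langle p_\alpha,\sigma\rangle,\qquad
p_\alpha=Y_\alpha-g_0T^\e Y_\alpha .$$
On $L^2(\B)$ we have $\|g-g_0\|\leq C\e^{n-1}a^{2-2n}$. For fixed $a$ we also have
$\|p_\alpha-Y_\alpha\|=O(\e^{n-1})$.

Fix $a$ so large that $q_1+q^\e$ is non resonant for all $\e\in(0,1]$. For $\e=1$
this potential is its own mirror image, and Lemma \ref{lem:mirror} applies to its
real multiples. So each $q_1+q^\e$ is joined to $0$ by non resonant potentials.

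Now fix $\e$ very small and consider the path
$$q(\mu,0;g,p)+q^\e,\qquad 0\leq\mu\leq\mu_1 .$$
At $\mu=0$ it is a resonator of order $m$, and for $\mu>0$ it is non resonant.
Since $(g,p)$ is close to $(g_0,Y)$, its end point is joined to $q_1+q^\e$ by a
segment of non resonant potentials. Hence one side of this new resonator can be
joined to $0$.

All the potentials used are supported in one ball, which we rescale to $\B$. This
proves the proposition for one of the two signs. The mirror image in $x_n=0$
gives the other, because $T(\bar q,g_0)=-\iota\,T(q,g_0)\,\iota^{-1}$.\eop

\section{Steering the scattering matrix}
We return to $M$. Fix a small open geodesic ball $O$ and a smaller closed ball
$C\subset O$. Throughout this section, $L$ is a closed subset of $K$. The next
proposition says that one resonator multiplies the scattering matrix by a
prescribed complex reflection.

\begin{prop}\label{prop:step}
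Let $V_b$ be a family of matrix potentials which vanish on $C$ and on a ball $O'$
disjoint from $C$. Suppose that $D+V_b$ is invertible for $b\in L$. Let
$Z\subset{\cal H}(C)$ be a window for all the $V_b$, and let $y_b\in Z$ be a
family which vanishes on $L$. Let $\varsigma=\pm1$ and $\delta>0$. Then there is a
family $W_b$ of matrix potentials supported in $O'$ such that:
\begin{enumerate}
\item $Z$ is a window for $V_b+W_b$, and
$\|S(V_b+W_b)-S(V_b)\,\kappa(\varsigma\,y_by_b^*)\|<\delta$ for all $b\in K$;
\item over $L$, the families $D+V_b+W_b$ and $D+V_b$ are homotopic through
invertible operators of the form $D+V$.
\end{enumerate}
\end{prop}
\pf Let $\Phi_b$ and $H_b$ be as in Lemma \ref{lem:K}. All estimates below are
uniform in $b$. Choose normal coordinates at the centre of $O'$ and a unitary
trivialisation of $E$. Multiply sections by the square root of the volume
density, so that the $L^2$ norm becomes Euclidean.

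\medskip\noindent{\it Jets.} The sections $\Phi_bz$ solve $D\phi=0$ on $O'$. By
Lemma \ref{lem:window} and compactness, there is an $m$ such that the $m$-jet of
$\Phi_bz$ at the origin is non zero for all $b$ and all $z\neq0$.

Consider the solutions of $D\phi=0$ on $O'$, modulo those with zero $m$-jet.
Choose solutions $p_1,\dots,p_N$ which give a basis of this quotient adapted to
the order of vanishing. Their leading Taylor terms $Y_\alpha$ are then linearly
independent homogeneous monogenic polynomials, of degrees $m_\alpha\leq m$. By
interior elliptic estimates,
\begin{equation}\label{eq:taylor}
\Phi_bz=\sum_\alpha(c_bz)_\alpha\,p_\alpha+O(|x|^{m+1}\|z\|),
\end{equation}
where $c_b:Z\to\C^N$ is injective and continuous in $b$. Put
$\nu_b=c_b(c_b^*c_b)^{-1}y_b$. Then $c_b^*\nu_b=y_b$, and $\nu_b=0$ on $L$.

\medskip\noindent{\it Rescaling.} On $O'$, the operator $(D+V_b+i\Pi)^{-1}$
differs from a fixed parametrix of $D$ by a smooth kernel, with locally uniform
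bounds. Near the origin, the kernel of $H_b$ therefore differs from that of $g_0$
by
$$O\big((|x|+|x'|)\,|x-x'|^{1-n}+|x-x'|^{2-n}\big).$$
Let $g_{\ell,b}$ be the hermitian operator on $L^2(\B)$ with kernel
$\ell^{n-1}H_b(\ell x,\ell x')$. By the Schur test, $g_{\ell,b}\to g_0$ in norm as
$\ell\to0$. Also $p^\ell_\alpha=\ell^{-m_\alpha}p_\alpha(\ell\,\cdot)$ converges
to $Y_\alpha$ in $L^2(\B)$.

Let $q$ be a potential in $\B$ and let $W=\ell^{-1}q(\cdot/\ell)$. If
$1+qg_{\ell,b}$ is invertible, then so is $1+WH_b$, and the matrix $k$ of Lemma
\ref{lem:K} is
\begin{equation}\label{eq:k}
k=\ell^{n-1}\,\Phi_{\ell,b}^*\,T(q,g_{\ell,b})\,\Phi_{\ell,b},\qquad
\Phi_{\ell,b}z=(\Phi_bz)(\ell\,\cdot).
\end{equation}
The operators $\Phi_{\ell,b}:Z\to L^2(\B)$ are uniformly bounded.

\medskip\noindent{\it The potential.} Let $q_0$ be a resonator of order $m$ which
is accessible with sign $\varsigma$. Apply Lemma \ref{lem:tune} to the
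$Y_\alpha$. For small $\ell$, define
$$q_b=q\Big(-\varsigma\,\ell^{\,n+2m},\
\big(\ell^{\,m+\frac12-m_\alpha}\nu_{b,\alpha}\big)_\alpha;\
g_{\ell,b},\ p^\ell\Big),\qquad W_b=\ell^{-1}q_b(\cdot/\ell).$$
By (\ref{eq:taylor}), the corresponding vector $s$ satisfies
$$\Phi_{\ell,b}^*\,s=
c_b^*\big(\ell^{\,m_\alpha}\langle p^\ell_\alpha,s\rangle\big)_\alpha
+O(\ell^{\,m+1})=\ell^{\,m+\frac12}\big(y_b+O(\ell^{1/2})\big).$$
Insert (\ref{eq:pole}) in (\ref{eq:k}). As $T_1$ is bounded, we find
$$k=\varsigma\,y_by_b^*+O(\ell^{1/2}).$$
By Lemma \ref{lem:K}, the first assertion holds for small $\ell$.

\medskip\noindent{\it The homotopy over $L$.} Fix a small $\mu_1>0$, independent
of $\ell$. By accessibility, there is a path of non resonant potentials in $\B$
from $q_1=q(-\varsigma\mu_1,0;g_0,Y)$ to $0$. For $b\in L$ we have $\nu_b=0$. We
first deform $q_b$ through the potentials
$$q(-\varsigma t,0;g_{\ell,b},p^\ell),\qquad \ell^{\,n+2m}\leq t\leq\mu_1 .$$
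Along this path $\Phi^*_{\ell,b}s=O(\ell^{\,m+1})$, so $k=O(\ell)$. The end point
tends to $q_1$ as $\ell\to0$. We continue along the segment to $q_1$, and then
along the fixed path to $0$. On these two pieces $T(q,g_{\ell,b})$ exists and is
bounded for small $\ell$, so $k=O(\ell^{n-1})$.

Thus the scattering matrix stays within $O(\ell)$ of $S(V_b)$ during the whole
deformation. The $S(V_b)$, $b\in L$, form a compact subset of the open set
$U(Z)^\times$. So for small $\ell$ all the operators met on the way are
invertible.\eop

For a connection $A$ we write $S(A)$ for $S(c(A-A_*))$.

\begin{thm}\label{thm:steer}
Let $A_b$, $b\in K$, be a family of connections which agree with $A_*$ on $O$,
with $A_b\in U_\lambda$ for $b\in L$. Let $Z\subset{\cal H}(C)$ be a window for
this family. Let $S':K\to U(Z)$ be homotopic, relative to $L$, to
$b\mapsto S(A_b)$. Then for every $\delta>0$ there is a family of connections
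$A'_b$, for which $Z$ is a window, such that
$$\|S(A'_b)-S'_b\|<\delta\qquad\forall\,b\in K,$$
and such that $A'|_L$ is homotopic to $A|_L$ in $U_\lambda$.
\end{thm}
\pf Choose vectors $z_j\in Z$ such that the $z_jz_j^*$ form a real basis of the
hermitian operators on $Z$. The map $(t_j)\mapsto\prod_j\kappa(t_jz_jz_j^*)$ is a
diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of $1$ in $U(Z)$.
Moreover
$$\kappa(t\,zz^*)=\kappa(t_+zz^*)\,\kappa(-t_-zz^*),\qquad t_\pm=\max(\pm t,0).$$
Subdividing the homotopy, we therefore obtain a finite factorisation
$$S'_b=S(A_b)\prod_j\kappa(\varsigma_j\,y_{j,b}\,y_{j,b}^*).$$
Here the $\varsigma_j$ are constant signs, and the $y_{j,b}\in Z$ are continuous
in $b$ and vanish on $L$.

Choose disjoint balls in $O\setminus C$, one for each factor, and apply
Proposition \ref{prop:step} in each of them in turn. The errors add up, because
multiplication by a unitary matrix is an isometry. We get a family of matrix
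potentials $V_b$ with $\|S(V_b)-S'_b\|<\delta/2$. We also get a homotopy over
$L\times[0,1]$ from $c(A_b-A_*)$ to $V_b$, along which the operators are
invertible.

Together they form a family on the compact space obtained by gluing
$L\times[0,1]$ to $K$ along $L\times\{1\}$. Apply Theorem \ref{thm:osc} to it,
relative to $L\times\{0\}$. If the approximation is close enough, invertibility
over $L\times[0,1]$ is preserved. By Lemma \ref{lem:S}, the scattering matrices
over $K$ then change by less than $\delta/2$.\eop

\section{The homotopy type of $U_\lambda$}
\begin{thm}\label{thm:main}
Let $M$ be a closed connected Riemannian spin manifold of odd dimension $n\geq3$.
Let $P\to M$ be a principal bundle with compact connected structure group, and
let $\rho$ be an irreducible unitary representation which is not self-conjugate.
Then, for every $\lambda\in\R$, the map
$$F:U_\lambda\to\Gr\simeq\Z\times BU$$
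is a weak homotopy equivalence.
\end{thm}
\pf The operator $D+t$ is invertible for most real $t$, so $U_\lambda$ is not
empty by Theorem \ref{thm:osc}. By Section \ref{sec:scat}, it remains to show that
the maps (\ref{eq:ind}) are bijective.

Any family $A:(\mathbb D^{l+1},\mathbb S^l)\to(\cA,U_\lambda)$ can be deformed,
as a map of pairs, so that it agrees with $A_*$ on a small ball $O$. Indeed,
cutting off $A_b-A_*$ near a point changes it by an amount which is small in
$L^n$. By Sobolev's inequality, the change of the operator is small from $H^1$ to
$L^2$.

By Lemma \ref{lem:window}, such a family has a window $Z\subset{\cal H}(C)$ with
$2\dim Z>l+1$. Then
$$\pi_{l+1}\big(U(Z),U(Z)^\times\big)=\pi_{l+1}(\bU),$$
and the index is the class of $b\mapsto S(A_b)$.

\medskip\noindent{\it Injectivity.} Suppose that the index vanishes. Then $S(A_b)$
is homotopic, relative to $\mathbb S^l$, to a map $S'$ into $U(Z)^\times$. Apply
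Theorem \ref{thm:steer} with $K=\mathbb D^{l+1}$, $L=\mathbb S^l$ and a small
$\delta$. The new family $A'$ maps the whole disc into $U_\lambda$, and its
boundary is homotopic to $A|_{\mathbb S^l}$ in $U_\lambda$. So $A|_{\mathbb S^l}$
is null-homotopic in $U_\lambda$. For $l\geq1$ this shows that the homomorphism
${\rm ind}$ is injective. For $l=0$ it shows that two potentials with zero
spectral flow between them lie in the same component.

\medskip\noindent{\it Surjectivity.} Let $A_0\in U_\lambda$. Moving it within its
component, we may assume that it agrees with $A_*$ on $O$. Choose $Z$ as above for
the constant family $A_0$. A given class in $\pi_{l+1}(\bU)$ is represented by a
map
$$S':(\mathbb D^{l+1},\mathbb S^l,*)\to\big(U(Z),U(Z)^\times,S(A_0)\big).$$
As a map of the disc, $S'$ is homotopic to the constant map relative to $*$.
Apply Theorem \ref{thm:steer} to the constant family, with $L=\{*\}$ and a small
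$\delta$. The resulting family sends $\mathbb S^l$ into $U_\lambda$ and has the
given index. It sends $*$ into the component of $A_0$.\eop

The same method produces level crossings of any order.

\begin{cor}
For every $\lambda\in\R$ and every integer $d\geq0$, there is a connection $A$
with $\dim\ker(D_A-\lambda)=d$.
\end{cor}
\pf Take a window $Z\subset{\cal H}(C)$ for $A_*$ of dimension greater than $d$.
Choose $S_0\in U(Z)$ with $\dim\ker(S_0+1)=d$, and let $K$ be a closed coordinate
ball in $U(Z)$ centred at $S_0$. The inclusion of $K$ is homotopic to the constant
$S(A_*)$. Theorem \ref{thm:steer}, with $L$ empty, gives a family $A'_b$ such that
$b\mapsto S(A'_b)$ is uniformly close to this inclusion. By Brouwer's theorem it
takes the value $S_0$, and we conclude by Lemma \ref{lem:S}.\eop

\section{Consequences for hamiltonian anomalies}
We recall the forms of \cite[Section 8]{MP}. Let $Q$ be a fixed positive elliptic
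operator of positive order, and let $\tr^Q$ be the corresponding
$\zeta$-regularised trace. For a smooth family of involutions $F$ which are
classical pseudodifferential operators of order zero, put
$$\omega^Q_{2j}(F)=\tr^Q\big(F(dF)^{2j}\big).$$
It is shown there that $d\omega^Q_{2j}(F)$ is a Wodzicki residue, and so depends
only on $F$ modulo smoothing operators. The class of $F_A$ modulo smoothing
operators does not depend on $\lambda$. Hence the forms $d\omega^Q_{2j}$ on the
various sets $U_\lambda$ glue to a closed form on $\cA$, which has a primitive
$\theta^Q_{2j}$. The renormalised Chern form is the closed form
$$\omega^{ren}_{2j}=\omega^Q_{2j}-\theta^Q_{2j}$$
on $U_\lambda$. It defines a cohomology class by integration over smooth cycles.

\begin{thm}\label{thm:forms}
Under the assumptions of Theorem \ref{thm:main}, the spectral flow identifies the
set of components of $U_\lambda$ with $\Z$. Each component $U'$ is simply
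connected, and $H^*(U';\C)$ is the polynomial algebra on the classes
$[\omega^{ren}_{2j}]$, $j\geq1$.
\end{thm}
\pf By Theorem \ref{thm:main}, $U'$ is weakly equivalent to $BU$. Its cohomology
is thus a polynomial algebra with one generator in each positive even degree.
Products of classes of positive degree vanish on spheres. So it suffices to show
that $\omega^{ren}_{2j}$ has a non zero integral over a smooth sphere
$\mathbb S^{2j}\to U'$ which generates $\pi_{2j}(U')$.

Extend this sphere to a smooth disc in $\cA$. Over the disc the family has a
spectral section \cite{MeP}. This is a smooth family of self-adjoint
pseudodifferential involutions $\tilde F_b$ which differ from the sign of
$D_{A_b}-\lambda$ by smoothing operators. Then
$d\omega^Q_{2j}(\tilde F)=d\theta^Q_{2j}$ on the disc, and Stokes' theorem gives
\begin{equation}\label{eq:relative}
\int_{\mathbb S^{2j}}\omega^{ren}_{2j}
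=\int_{\mathbb S^{2j}}\tr\Big(F(dF)^{2j}-\tilde F(d\tilde F)^{2j}\Big).
\end{equation}
The trace is the ordinary one, as the operator is smoothing. By the property of
$d\omega^Q_{2j}$ recalled above, the integrand on the right is closed for every
family of pairs $(F,\tilde F)$ with smoothing difference. The right hand side is
therefore invariant under homotopies of such pairs.

Parallel transport along rays gives unitary pseudodifferential operators $u_b$
such that $u_0=1$, $u_b-1$ is compact and $\tilde F_b=u_b\tilde F_0u_b^{-1}$.
Conjugation by $u_{tb}u_b^{-1}$, $0\leq t\leq1$, deforms our pair into
$(u_b^{-1}F_bu_b,\tilde F_0)$. By finite rank approximation, we can then deform
the first entry so that it agrees with $\tilde F_0$ on the orthogonal complement
of a fixed finite dimensional $\tilde F_0$-invariant space. These deformations do
not change its class in $\pi_{2j}(\Gr)$, which is a generator by Theorem
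\ref{thm:main}.

On a finite dimensional Grassmannian, $\tr(F(dF)^{2j})$ is a non zero multiple of
the degree $2j$ Chern character form of the tautological bundle. Its integral over
a generator of $\pi_{2j}(BU)$ is not zero, so (\ref{eq:relative}) is not
zero.\eop

\begin{rk}
Up to a constant, $\omega^{ren}_2$ is the curvature of the local vacuum line
bundle \cite{MP}. This bundle is therefore non trivial on every component of
$U_\lambda$. This holds even for $G=U(1)$, where it cannot be detected on gauge
orbits.
\end{rk}

We end with families. Let $B$ be a compact connected manifold and let
$\mathbb P\to M\times B$ be a principal $G$-bundle. A smooth family of connections
$A_b$ on the restrictions of $\mathbb P$ to the fibres $M\times\{b\}$ defines a
family of Dirac operators. Its index in $K^1(B)$ depends only on $\mathbb P$ and
$\rho$.

\begin{thm}\label{thm:families}
Let $M$ and $\rho$ be as in Theorem \ref{thm:main}, and let $\lambda\in\R$. There
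is a smooth family of connections with $\lambda\notin{\rm spec}\,D_{A_b}$ for all
$b\in B$ if and only if the index in $K^1(B)$ vanishes. In that case the homotopy
classes of such families form a torsor over $K^0(B)$.
\end{thm}
\pf The index of an invertible family vanishes. For the converse, note that the
group of gauge transformations of $P$ acts on $U_\lambda$ and on $\Gr$, and that
$F$ is equivariant. The bundle $\mathbb P$ thus gives two fibre bundles over $B$,
with fibres $U_\lambda$ and $\Gr$, and a map between them. By Theorem
\ref{thm:main} this map is a weak equivalence on each fibre. It therefore induces
a bijection on homotopy classes of sections.

If the index vanishes, there is a spectral section \cite{MeP}, and this is a
section of the bundle with fibre $\Gr$. Its two eigenbundles are trivial by
Kuiper's theorem. So the bundle with fibre $\Gr$ is trivial, and its homotopy
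classes of sections are identified with $[B,\Gr]=K^0(B)$. Finally, invertibility
is an open condition, so continuous families of connections can be replaced by
smooth ones.\eop

\begin{ex}
If $\dim B\leq4$, an element of $K^1(B)$ vanishes as soon as its classes in
$H^1(B;\Z)$ and $H^3(B;\Z)$ do. For the index, these are the spectral flow and the
Dixmier-Douady class of the gerbe \cite{CM,L}. When both vanish, the gauge
potentials can be deformed so that a single level $\lambda$ defines the fermionic
vacuum over all of $B$.
\end{ex}

\end{document}
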